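\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}

\title{Influence in Social Networks beyond Submodularity:\\
What Passes from Local to Global}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the general threshold model, a node of a social network becomes active when a
function of the currently active set reaches a random threshold. Mossel and Roch
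proved that if these activation functions are submodular, then the expected
weight of the final active set is submodular in the initial set. Chen recently
proved the analogous statement for alternating differences up to any order $k$.

We show that the local-to-global principle holds for the larger classes of
fractionally subadditive (XOS) and subadditive functions. For subadditive
functions, and for alternating differences of every order, we prove it for the
whole history of the process, and hence at every deadline. We then show that
these results are sharp. Every class of functions that obeys the principle
consists of subadditive functions, unless it contains all monotone functions.
With deadlines, the only classes containing XOS that obey it are the subadditive
and the monotone functions. Finally, the $q$-partitioning classes, which lie
between XOS and subadditive, obey the principle on acyclic networks and violate
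it on networks with cycles, for every finite $q\ge3$.
\end{abstract}

\section{Introduction}

{\bf Local and Global Influence.}
The general threshold model of Kempe, Kleinberg and Tardos
(KKT)~\cite{KKT03,KKT05} describes how a behavior spreads from an initial set of
individuals. Its input is local: each individual has an activation function,
which measures the pressure exerted by those who are already active. The
quantity of interest is global: the influence $\sigma(S)$ of an initial set $S$
is the expected number of individuals who are eventually active. KKT conjectured
that $\sigma$ is submodular whenever the activation functions are, and Mossel
and Roch~\cite{MR10} proved it. Their theorem is the reason that the greedy
algorithm nearly maximizes influence in this model.

\medskip\noindent
{\bf Weaker Hypotheses.}
Submodularity forbids all reinforcement: an active friend can never make a
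second friend more persuasive. In the theory of combinatorial auctions,
submodularity is one level of a hierarchy of complement-free
functions~\cite{LLN06,Feige09}. The higher levels, XOS and subadditive, allow
reinforcement as long as a group is worth no more than the parts that cover it.
It is natural to ask which levels pass from the activation functions to the
influence, and whether there is a weakest condition that does.

\medskip\noindent
{\bf Deadlines.}
Often one cares about who is active by a given time, or about when each node
becomes active~\cite{CLZ12}. This does not reduce to the study of final sets by
making one copy of the network for each time step, because the copies of a node
would share a threshold. In fact we shall see that a property can pass to the
final set and fail to pass to the set active at time~$2$.

In this paper we decide, for every class in the hierarchy (\ref{eq:chain})
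below, whether it passes from local to global, with and without deadlines. We
also prove that subadditivity is the weakest nontrivial condition that passes.

\subsection{The Model}

\begin{assumption}
All set functions are defined on the subsets of a finite ground set. Activation
and weight functions, and the members of the classes below, are monotone and
vanish on $\emptyset$.
\end{assumption}

\begin{definition}[Diffusion]
A \emph{network} is a set $V$ of $n$ nodes with \emph{activation functions}
$\fcal=(f_v)_{v\in V}$, $f_v:2^V\to[0,1]$. Let the \emph{thresholds} $\theta_v$
be independent and uniform in $(0,1)$. The process started at $S\subseteq V$ is
\[
S_0=S,\qquad S_t=S_{t-1}\cup\{v: f_v(S_{t-1})\ge\theta_v\}.
\]
Its \emph{final set} is $S_n$. Its \emph{history} up to a deadline $\tau$ is
$H(S)=\{(v,t): 0\le t\le\tau,\ v\in S_t\}$. The network is \emph{acyclic} if $V$
can be ordered so that each $f_v$ depends only on the nodes before $v$.
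\end{definition}

For fixed thresholds, $H(S)$ is increasing in $S$.

\begin{definition}[Influence]
For weight functions $w$ on $V$ and $W$ on $V\times\{0,\dots,\tau\}$, put
\[
\sigma_w(S)=\E\,w(S_n),\qquad \sigma_{w,\tau}(S)=\E\,w(S_\tau),\qquad
\sigma_W(S)=\E\,W(H(S)).
\]
\end{definition}

The first is a special case of the second, and the second of the third. We write
$[j]=\{1,\dots,j\}$, and $x_v$ for the function equal to $1$ on the sets that
contain $v$ and to $0$ on the others.

\begin{definition}[Alternating Differences]
A function $f$ is \emph{AD-$k$} if, for all $1\le j\le k$ and all sets
$Z,Y_1,\dots,Y_j$,
\begin{equation}\label{eq:ad}
Df(Z;Y_1,\dots,Y_j):=\sum_{I\subseteq[j]}(-1)^{|I|+1}
f\Big(Z\cup\bigcup_{i\in I}Y_i\Big)\ \ge\ 0 .
\end{equation}
\end{definition}

Thus AD-$1$ means monotone, and AD-$2$ means monotone and submodular. The
definition in~\cite{CLSSZ22} uses singletons $Y_i$. It is equivalent to this one
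(see Section~\ref{sec:signed}).

\begin{definition}[Complement-Free Functions]
A function $g$ is \emph{supported at} $X$ if there are weights $a_i\ge0$,
$i\in X$, such that $\sum_{i\in Y}a_i\le g(Y)$ for all $Y\subseteq X$, with
equality for $Y=X$. A function $f$ is
\begin{itemize}
\item[-] \emph{XOS} if it is supported at every set, that is, if it is a maximum
of nonnegative additive functions;
\item[-] \emph{$q$-partitioning} if, for all disjoint and possibly empty sets
$X_1,\dots,X_q$, the function $I\mapsto f(\bigcup_{i\in I}X_i)$ is supported at
$[q]$;
\item[-] \emph{subadditive} if $f(A\cup B)\le f(A)+f(B)$ for all $A,B$.
\end{itemize}
\end{definition}

The $q$-partitioning functions were introduced by Bangachev and
Weinberg~\cite{BW23}; the definition above is the linear programming dual of
theirs. Writing $\mathrm{P}_q$ for this class, we have
\begin{equation}\label{eq:chain}
\cdots\subset\text{AD-}3\subset\text{AD-}2\subset\text{XOS}\subset\cdots\subset
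\mathrm{P}_4\subset\mathrm{P}_3\subset\text{subadditive}\subset\text{AD-}1 .
\end{equation}

To say that a hypothesis cannot be weakened, we need a general notion of
hypothesis.

\begin{definition}[Preserved Class]
A \emph{class} $\ccal$ assigns to each finite set $N$ a closed convex cone
$\ccal(N)$ of functions on $2^N$ that contains $x_v$ for all $v\in N$. It must be
stable under renaming elements, restricting to a smaller ground set, and adding
elements on which the function does not depend.

The class is \emph{preserved at termination} if $\sigma_w\in\ccal$ whenever $w$
and all the $f_v$ are in $\ccal$. It is \emph{preserved at deadlines} if, under
the same hypothesis, $\sigma_{w,\tau}\in\ccal$ for all $\tau$.
\end{definition}

Every member of (\ref{eq:chain}) is a class. Preservation at deadlines implies
preservation at termination.

\subsection{Previous Results}

{\bf Submodular Functions~\cite{MR10}.}
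Mossel and Roch proved that AD-$2$ is preserved at termination. They grow the
initial set in three phases, and in the last phase they use an ``antisense''
coupling, in which $\theta_v$ is replaced by $1-\theta_v$.

\medskip\noindent
{\bf Higher Orders~\cite{CLSSZ22,Chen26}.}
Chen, Li, Shan, Sun and Zhang conjectured that AD-$k$ activation functions give
an AD-$k$ influence. They proved this for acyclic networks and for $k=\infty$.
In September 2026, Chen~\cite{Chen26} proved it in general: if every $f_v$ is
AD-$k$, then the probability that a given node is eventually active is AD-$k$.
(Other AD-$k$ weights of the final set follow by adding one node.) To our
knowledge this is the strongest previous result. The proof represents the model
by random graphs with signed weights. It uses the fact that the nodes reached
from the base set $Z$ in (\ref{eq:ad}) can be discarded. With a deadline they
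cannot, since a node may be reached late from $Z$ and early from the $Y_i$.

\medskip\noindent
{\bf Deadlines~\cite{CLZ12,SCK20}.}
Submodularity at a deadline is known for cascade models with
delays~\cite{CLZ12}. Sadeh, Cohen and Kaplan~\cite{SCK20} state that the
argument of Mossel and Roch extends to a fixed number of steps, so we do not
claim the submodularity of $\sigma_{w,\tau}$ as new. We know of no result with
deadlines for finite $k\ge3$.

\medskip\noindent
{\bf Non-Submodular Functions~\cite{LCSZ17,ST17}.}
Work on non-submodular activation functions has concentrated on influence
maximization, which can be hard to approximate even when they are close to
submodular. We know of no previous local-to-global theorem for a class strictly
between the submodular and the monotone functions.

\subsection{Main Results}

\begin{theorem}[Main Result]\label{thm:main}
The following hold for every network and every deadline.
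\begin{itemize}
\item[(a)] If $\fcal$ and $W$ are subadditive, then $\sigma_W$ is subadditive.
\item[(b)] If $\fcal$ and $w$ are XOS, then $\sigma_w$ is XOS.
\item[(c)] If $\fcal$ and $W$ are AD-$k$, where $1\le k\le\infty$, then
$\sigma_W$ is AD-$k$.
\end{itemize}
\end{theorem}

Part (c) contains the theorems of Mossel and Roch and of Chen. Each of (a) and
(b) also implies the theorem of Mossel and Roch (see
Section~\ref{sec:conclusion}). The next theorem shows that no nontrivial class
goes beyond (a), and that (b) fails with deadlines in the strongest possible
way.

\begin{theorem}[Classification]\label{thm:class}
Let $\ccal$ be a class.
\begin{itemize}
\item[(a)] If $\ccal$ is preserved at termination and contains a function that
is not subadditive, then it contains all monotone functions.
\item[(b)] If $\ccal$ is preserved at deadlines and contains all XOS functions,
then it is the class of subadditive functions or the class of monotone
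functions.
\end{itemize}
\end{theorem}

In view of~\cite{CLSSZ22,Chen26} and Theorem~\ref{thm:main}, one might hope for
a single general principle: whatever is preserved on acyclic networks is
preserved on all networks. This is false.

\begin{theorem}[Cycles Matter]\label{thm:cycles}
Let $3\le q<\infty$. If $\fcal$ and $w$ are $q$-partitioning and the network is
acyclic, then $\sigma_w$ is $q$-partitioning. However, there is a network on
$q+3$ nodes with $\fcal$ XOS and $w$ $q$-partitioning for which $\sigma_w$ is not
$q$-partitioning.
\end{theorem}

\begin{corollary}
Among the classes in (\ref{eq:chain}), those preserved at termination are
exactly AD-$k$ for $k\ge1$, XOS and subadditive. Those preserved at deadlines
are exactly AD-$k$ for $k\ge1$ and subadditive.
\end{corollary}

\noindent
{\bf Our proofs.}
Each part of Theorem~\ref{thm:main} needs its own argument.
\begin{itemize}
\item For (a), we use the antisense idea of~\cite{MR10}, but run the two
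processes simultaneously. From the times at which nodes join their union we
extract a new family of independent uniform thresholds.
\item For (b), the supporting weights of $f_v$ change as the active set grows.
We therefore work backwards from the final set and block one node at a time,
somewhat as in the self-avoiding walk recursion of Weitz~\cite{Weitz06}.
\item For (c), we use the signed representation of Chen~\cite{Chen26}. The new
step is that conditioning on $k-1$ histories leaves an ordinary threshold model,
to which monotonicity can be applied.
\end{itemize}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Theorems~\ref{thm:class} and~\ref{thm:cycles} in Section~\ref{sec:necessity}.

\section{Proof of the Main Result}\label{sec:proof}

Fix a network and a deadline $\tau$. For any process $(X_t)$ we put
$X_{-1}=\emptyset$.

\subsection{Simultaneous antisense coupling}

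\begin{lemma}[Union]\label{lem:union}
Let $\fcal$ be subadditive and $A,B\subseteq V$. The processes started at $A$,
$B$ and $D=A\cup B$ can be coupled so that $D_t\subseteq A_t\cup B_t$ for all
$t\le\tau$.
\end{lemma}

\begin{proof}
Run $(A_t)$ with thresholds $\theta_v$ and $(B_t)$ with thresholds $1-\theta_v$.
Put
\[
U_t=A_t\cup B_t,\qquad p_v(t)=\min\{1,\ f_v(A_{t-1})+f_v(B_{t-1})\}.
\]
Then $p_v(0)=0$ and $p_v$ is nondecreasing. A node $v\notin U_0$ lies outside
$U_t$ exactly when
\begin{equation}\label{eq:window}
f_v(A_{t-1})<\theta_v<1-f_v(B_{t-1}),
\end{equation}
and this interval has length $1-p_v(t)$. Using fresh independent randomness,
choose $\eta_v$ uniformly in
\[
\begin{cases}
(0,1) & \text{if } v\in U_0,\\
(p_v(t-1),p_v(t)) & \text{if } v\in U_t\sm U_{t-1},\ 1\le t\le\tau,\\
(p_v(\tau),1) & \text{if } v\notin U_\tau.
\end{cases}
\]

We claim that the $\eta_v$ are independent and uniform in $(0,1)$. Let $\gcal_t$
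be generated by $(A_s,B_s)_{s\le t}$ and $(\eta_v)_{v\in U_t}$. For bounded
measurable functions $\phi_v$, put
\[
M_t=\prod_{v\in U_t}\phi_v(\eta_v)\prod_{v\notin U_t}
\frac{1}{1-p_v(t)}\int_{p_v(t)}^1\phi_v .
\]
Fixing $(A_s,B_s)_{s\le t-1}$ restricts each $\theta_v$ to an interval and
imposes no other condition. So, given $\gcal_{t-1}$, the thresholds are
independent, and for $v\notin U_{t-1}$ the threshold is uniform in the interval
(\ref{eq:window}) for time $t-1$. The numbers $p_v(t)$ are determined by
$\gcal_{t-1}$. Hence the nodes $v\notin U_{t-1}$ join $U_t$ independently, with
probabilities $(p_v(t)-p_v(t-1))/(1-p_v(t-1))$. The factor of such a node in
$M_t$ has conditional mean
\[
\frac{1}{1-p_v(t-1)}\left(\int_{p_v(t-1)}^{p_v(t)}\phi_v
+\int_{p_v(t)}^1\phi_v\right),
\]
which is its factor in $M_{t-1}$. Thus $(M_t)$ is a martingale, and
\[
\E\prod_v\phi_v(\eta_v)=\E M_\tau=\E M_0=\prod_v\int_0^1\phi_v .
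\]
This proves the claim.

Run $(D_t)$ with thresholds $\eta_v$. We have $D_0=U_0$. Suppose that
$D_{t-1}\subseteq U_{t-1}$ and $v\notin U_t$. Then $v\notin D_{t-1}$ and
$p_v(t)<1$. By subadditivity and monotonicity,
\[
\eta_v>p_v(t)=f_v(A_{t-1})+f_v(B_{t-1})\ge f_v(U_{t-1})\ge f_v(D_{t-1}).
\]
Hence $v\notin D_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
In this coupling, $W(H(D))\le W(H(A)\cup H(B))\le W(H(A))+W(H(B))$. Take
expectations.
\end{proof}

\subsection{Blocking one node at a time}

For $T\subseteq X\subseteq V$, let $\cl_X(T)$ be the final set of the process
started at $T$ when nodes outside $X$ are not allowed to become active. It is the
smallest set $Y$ with $T\subseteq Y\subseteq X$ such that $\theta_v>f_v(Y)$ for
all $v\in X\sm Y$. It depends only on the thresholds of the nodes in $X\sm T$.
For $S\subseteq Y\subseteq X$ we have
\begin{equation}\label{eq:split}
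\{\cl_X(S)=Y\}=\{\cl_Y(S)=Y\}\cap\{\theta_v>f_v(Y)\text{ for all }v\in X\sm Y\},
\end{equation}
and on this event $\cl_X(T)=\cl_Y(T)$ for every $T\subseteq S$.

Fix $S$. For $X\supseteq S$ and a set function $g$, define
\[
Q_{X,g}(T)=\E\big[g(\cl_X(T))\,\mathbf 1\{\cl_X(S)=X\}\big],\qquad T\subseteq S.
\]
Note that a nonnegative combination of functions supported at $S$ is supported
at $S$.

\begin{lemma}[Blocking]\label{lem:block}
If $\fcal$ and $g$ are XOS, then $Q_{X,g}$ is supported at $S$ for every
$X\supseteq S$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. Let $(a_u)_{u\in X}$ be weights that support $g$ at
$X$. Then
\[
Q_{X,g}(T)\ge\sum_{u\in X}a_u\,Q_{X,x_u}(T),
\]
with equality for $T=S$. So it suffices to treat $g=x_u$ with $u\in X$.

If $u\in S$, then $Q_{X,x_u}(T)\ge\Prob[\cl_X(S)=X]\,x_u(T)$, with equality for
$T=S$, and we are done. This covers the base case $X=S$.

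Suppose that $u\notin S$. We block $u$ and split according to the value $Y$ of
$\cl_{X\sm\{u\}}(S)$. Until $u$ becomes active, blocking it has no effect. So, on
the event $\cl_{X\sm\{u\}}(S)=Y$, we have $u\in\cl_X(T)$ if and only if
$\theta_u\le f_u(\cl_Y(T))$. When this happens, $\cl_X(S)$ contains $Y\cup\{u\}$,
and therefore equals $\cl_X(Y\cup\{u\})$. By (\ref{eq:split}), the event
\[
\{\cl_{X\sm\{u\}}(S)=Y,\ \ u\in\cl_X(T),\ \ \cl_X(S)=X\}
\]
is thus the intersection of $\{\cl_Y(S)=Y,\ \theta_u\le f_u(\cl_Y(T))\}$ with
\[
G_Y=\big\{\theta_v>f_v(Y)\text{ for all }v\in X\sm(Y\cup\{u\}),\ \
\cl_X(Y\cup\{u\})=X\big\}.
\]
The first event depends only on the thresholds in $Y\cup\{u\}$, and has
probability $Q_{Y,f_u}(T)$. The event $G_Y$ depends only on the other thresholds,
and does not involve $T$. Hence
\[
Q_{X,x_u}=\sum_{S\subseteq Y\subseteq X\sm\{u\}}\Prob[G_Y]\;Q_{Y,f_u}.
\]
Every term is supported at $S$ by the induction hypothesis.
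\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Split according to the final set $X$ of the process started at $S$. By
(\ref{eq:split}), for all $T\subseteq S$,
\[
\sigma_w(T)=\sum_{X\supseteq S}Q_{X,w}(T)\prod_{v\notin X}(1-f_v(X)).
\]
By Lemma~\ref{lem:block}, $\sigma_w$ is supported at $S$, and $S$ was arbitrary.
\end{proof}

\subsection{Signed triggering sets and conditioning}\label{sec:signed}

Say that a set $T$ \emph{hits} $Y$ if $T\cap Y\ne\emptyset$, and \emph{misses}
$Y$ otherwise. By M\"obius inversion, each $f$ on $2^V$ determines a signed
measure $\mu_f$ on the subsets $T$ of $V$, of total mass $1$, such that
$\mu_f(T\text{ hits }Y)=f(Y)$ for all $Y$. A \emph{cell of order $j$} is a family
of the form
\[
\{T:\ T\text{ hits each of }Y_1,\dots,Y_j\text{ and misses }Z\}.
\]
Orders add when cells are intersected. By inclusion--exclusion, this cell has
mass $Df(Z;Y_1,\dots,Y_j)$ if $j\ge1$, and mass $1-f(Z)$ if $j=0$. So if $f$ is
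AD-$k$ and takes values in $[0,1]$, \emph{all cells of order at most $k$ have
nonnegative mass}. (Splitting a cell according to the first element of each
$T\cap Y_i$ shows that it is enough to require (\ref{eq:ad}) for singletons.)

Given sets $(T_v)_{v\in V}$ and an initial set $S$, put
\[
R_0=S,\qquad R_t=R_{t-1}\cup\{v:T_v\text{ hits }R_{t-1}\},
\]
and let $R(S)=\{(v,t):t\le\tau,\ v\in R_t\}$. By induction on $t$,
\begin{equation}\label{eq:R}
R(S\cup S')=R(S)\cup R(S').
\end{equation}
The next lemma is the version for histories of~\cite[Lemma 2]{Chen26}. We
include its short proof.

\begin{lemma}[Signed Representation]\label{lem:signed}
Let $\nu_v$, $v\in V$, be signed measures of total mass $1$ such that the
functions $g_v(Y)=\nu_v(T\text{ hits }Y)$ are monotone with values in $[0,1]$.
Each nonempty event $\{R(S)=h\}$ is a product over $v$ of cells of order at most
$1$. Under $\bigotimes_v\nu_v$, the law of $R(S)$ is that of $H(S)$ in the
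network $(g_v)$.
\end{lemma}

\begin{proof}
We may assume that $h$ is the history of a sequence
$S=X_0\subseteq\dots\subseteq X_\tau$. The event $\{R(S)=h\}$ puts no condition
on $T_v$ for $v\in S$. For $v\in X_t\sm X_{t-1}$ with $t\ge1$, it requires that
$T_v$ hit $X_{t-1}$ and miss $X_{t-2}$. For $v\notin X_\tau$, it requires that
$T_v$ miss $X_{\tau-1}$. In the last two cases the event $\{H(S)=h\}$ requires
$g_v(X_{t-2})<\theta_v\le g_v(X_{t-1})$ and $\theta_v>g_v(X_{\tau-1})$,
respectively. The masses agree factor by factor.
\end{proof}

From now on, $\mu=\bigotimes_v\mu_{f_v}$.

\begin{lemma}[Intersection]\label{lem:inter}
Let $\fcal$ be AD-$k$, let $1\le j\le k$, and let
$Z\subseteq B_1\cap\dots\cap B_j$. The law of $(R(B_1),\dots,R(B_j))$ under $\mu$
is a probability measure. For every monotone $W$,
\[
\int W\big(R(B_1)\cap\dots\cap R(B_j)\big)\,d\mu\ \ge\ \sigma_W(Z).
\]
\end{lemma}

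\begin{proof}
By Lemma~\ref{lem:signed}, a nonempty event that prescribes $j$ histories is a
product of cells of order at most $j$. Its mass is therefore nonnegative, which
gives the first statement.

Consider a nonempty event $E=\{R(B_i)=h_i\text{ for }2\le i\le j\}$. We can write
$E=\prod_vE_v$, where each $E_v$ is a cell of order at most $j-1$. Put
$h=h_2\cap\dots\cap h_j$. (If $j=1$, then $E$ is the whole space and
$h=V\times\{0,\dots,\tau\}$.) We claim that
\begin{equation}\label{eq:cond}
\int_EW(R(B_1)\cap h)\,d\mu\ \ge\ \int_EW(R(Z)\cap h)\,d\mu .
\end{equation}

For any $S$, the events $E\cap\{R(S)=h'\}$ partition $E$ and have nonnegative
mass. So if $\mu(E)=0$, both sides of (\ref{eq:cond}) vanish.

Otherwise $\mu_{f_v}(E_v)>0$ for all $v$. Define
\[
\nu_v=\frac{\mu_{f_v}(\,\cdot\,\cap E_v)}{\mu_{f_v}(E_v)},\qquad
g_v(Y)=\nu_v(T\text{ hits }Y).
\]
Every cell of order at most $1$ has nonnegative $\nu_v$-mass, because its
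intersection with $E_v$ has order at most $k$. Hence $g_v$ is monotone with
values in $[0,1]$. By Lemma~\ref{lem:signed},
\[
\int_EW(R(S)\cap h)\,d\mu=\mu(E)\;\E\,W(H(S)\cap h),
\]
where the expectation refers to the network $(g_v)$. The right side is
increasing in $S$, and $Z\subseteq B_1$. This proves (\ref{eq:cond}).

On $E$ we have $R(Z)\subseteq h$, by (\ref{eq:R}). Summing (\ref{eq:cond}) over
all $E$ therefore gives the lower bound $\int W(R(Z))\,d\mu$. By
Lemma~\ref{lem:signed}, this is $\sigma_W(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Fix $Z,Y_1,\dots,Y_j$ with $1\le j\le k$, and put $B_i=Z\cup Y_i$. By
Lemma~\ref{lem:signed} and (\ref{eq:R}),
\[
D\sigma_W(Z;Y_1,\dots,Y_j)=\int\sum_{\emptyset\ne I\subseteq[j]}(-1)^{|I|+1}
W\Big(\bigcup_{i\in I}R(B_i)\Big)\,d\mu\ -\ \sigma_W(Z).
\]
Apply (\ref{eq:ad}) to $W$, with base set $\bigcap_iR(B_i)$ and the $j$ sets
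$R(B_i)$. It shows that the integrand is at least $W(\bigcap_iR(B_i))$. Both
quantities are functions of $(R(B_1),\dots,R(B_j))$, whose law is nonnegative, so
this inequality can be integrated. Lemma~\ref{lem:inter} now gives
$D\sigma_W(Z;Y_1,\dots,Y_j)\ge0$.
\end{proof}

\section{Necessity}\label{sec:necessity}

\subsection{Amplification}

\begin{lemma}[Composition]\label{lem:comp}
Let $\ccal$ be preserved at termination. Let $g\in\ccal([m])$, and let
$p_1,\dots,p_m\in\ccal(N)$ take values in $[0,1]$. For $S\subseteq N$, let $J_S$
contain each $i\in[m]$ independently with probability $p_i(S)$. Then
$S\mapsto\E\,g(J_S)$ is in $\ccal(N)$.
\end{lemma}

\begin{proof}
Take the network on the disjoint union of $N$ and $[m]$ in which the nodes of $N$
have activation function $0$ and node $i$ has activation function $p_i$. Use the
weight $g$, and restrict the influence to the subsets of $N$.
\end{proof}

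\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
By monotonicity, there are $g\in\ccal$ and disjoint sets $A,B$ with
$g(A\cup B)>g(A)+g(B)$. Apply Lemma~\ref{lem:comp} with $N=\{1,2\}$, taking $p_i$
to be $x_1$ for $i\in A$, $x_2$ for $i\in B$, and $0$ otherwise. After
symmetrizing and scaling we obtain $G\in\ccal(\{1,2\})$ with
\[
G(\{1\})=G(\{2\})=a<1/2,\qquad G(\{1,2\})=1.
\]
Apply Lemma~\ref{lem:comp} again, to $G$. If $p\in\ccal$ takes values in $[0,1]$,
then $\varphi\circ p\in\ccal$, where $\varphi(s)=2as(1-s)+s^2$. We have
$\varphi(0)=0$, $\varphi(1)=1$, and $\varphi(s)<s$ on $(0,1)$. So the iterates of
$\varphi$ tend to $0$ on $[0,1)$. Starting from $p(S)=|S\cap X|/|X|$ and passing
to the limit, we find that $\ccal$ contains $S\mapsto\mathbf 1\{X\subseteq S\}$
for every nonempty $X$.

The class also contains $S\mapsto\mathbf 1\{S\ne\emptyset\}$ on $[m]$, since this
is $\sigma_w$ for $f_1=0$, $f_{i+1}=x_i$ and $w=x_m$. By Lemma~\ref{lem:comp},
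$\ccal$ contains every disjunction of conjunctions, and hence every monotone
$\{0,1\}$-valued function. Any monotone function is a nonnegative combination of
the indicators of its upper level sets.
\end{proof}

\subsection{Deadlines generate all subadditive functions}

The next lemma uses a deadline to read one threshold twice.

\begin{lemma}[Squaring]\label{lem:square}
Let $\ccal$ contain XOS and be preserved at deadlines. Then $\ccal(N)$ is closed
under pointwise maxima. Moreover, if $p,p'\in\ccal(N)$ and $p\le p'\le1$, then
\[
2p'-(p'-p)^2\in\ccal(N).
\]
\end{lemma}

\begin{proof}
Let $p,p'\in\ccal(N)$, scaled to be at most $1$. Apply Lemma~\ref{lem:comp} to
$m$ copies of $p$ and $m$ copies of $p'$, with $g$ the larger of the two
averages. This $g$ is XOS. As $m\to\infty$, the law of large numbers gives
$\max(p,p')\in\ccal(N)$.

Now let $p\le p'\le1$. Take a network whose nodes are $N$, a copy $N'$ of $N$,
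and two more nodes $u$ and $z$. The nodes of $N$ have activation function $0$,
and the copy of $i\in N$ has activation function $x_i$. Identifying subsets of
$N'$ with subsets of $N$, put
\begin{align*}
f_u(X)&=\max\{p(X\cap N),\ p'(X\cap N')\},\qquad f_z=x_u,\\
w(X)&=\max\{p'(X\cap N)+x_z(X),\ p(X\cap N)+x_u(X)\}.
\end{align*}
All these functions are in $\ccal$. Start at $S\subseteq N$, and abbreviate
$p=p(S)$, $p'=p'(S)$. Then $u\in S_2$ if and only if $\theta_u\le p'$, while
$z\in S_2$ if and only if $\theta_u\le p$. So $w(S_2)$ equals $p'+1$, $p+1$ or
$p'$, with probabilities $p$, $p'-p$ and $1-p'$. Its mean is $2p'-(p'-p)^2$.
\end{proof}

For example, let $N=\{1,2,3\}$, $p=\frac23x_3$ and
$p'=\max\{p,\frac13(x_1+x_2+x_3)\}$. The network and weight above are XOS. The
values of $\sigma_{w,2}$ on the three pairs in $N$ add up to $32/9$, while
$2\sigma_{w,2}(N)=34/9$. So $\sigma_{w,2}$ is not XOS.

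We now show that squaring forces the fractional covering inequalities satisfied
by $\ccal$ to be integral.

\begin{proof}[Proof of Theorem~\ref{thm:class}(b)]
By part (a) we may assume that all members of $\ccal$ are subadditive. We must
show that $\ccal$ contains every subadditive function.

Fix $N$ with $|N|\ge2$, and let $\pcal$ be the family of its nonempty proper
subsets. For $y\in(0,\infty)^\pcal$, put
\[
\Lambda(y)=\max\{p(N):\ p\in\ccal(N),\ p(T)\le y_T\text{ for all }T\in\pcal\}.
\]
The feasible set is compact, because $p(N)\le\sum_ip(\{i\})$. The function
$\Lambda$ is concave, nondecreasing and positively homogeneous. In particular it
is differentiable almost everywhere.

Let $y$ be a point of differentiability, and let $\alpha=\nabla\Lambda(y)\ge0$.
Then $\Lambda(y)=\alpha\cdot y$, and $\Lambda(y')\le\alpha\cdot y'$ for all $y'$.
Letting $y'$ decrease to $(p(U))_{U\in\pcal}$ gives
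\begin{equation}\label{eq:valid}
p(N)\le\sum_{U\in\pcal}\alpha_U\,p(U)\qquad\text{for all }p\in\ccal(N).
\end{equation}

We claim that $\alpha_T>0$ implies $\alpha_T\ge1$. For small $s>0$, let $p$ be
optimal for the vector obtained from $y$ by decreasing $y_T$ by $s$. Let $p'$ be
the maximum of $p$ and a function that is optimal for $y$. By
Lemma~\ref{lem:square}, $p'\in\ccal(N)$, so $p'$ is optimal for $y$. In the chain
\[
\alpha\cdot y=p'(N)\le\sum_U\alpha_U\,p'(U)\le\alpha\cdot y
\]
equality holds throughout. In particular $p'(T)=y_T$. Hence $d=p'-p\ge0$
satisfies
\[
d(T)\ge s,\qquad d(N)=\alpha_Ts+o(s).
\]
Choose $c>0$ with $cp'\le1$. By Lemma~\ref{lem:square}, we may apply
(\ref{eq:valid}) to $2cp'-c^2d^2$. Since $p'$ satisfies (\ref{eq:valid}) with
equality, we obtain
\[
(\alpha_Ts+o(s))^2=d(N)^2\ \ge\ \sum_U\alpha_U\,d(U)^2\ \ge\ \alpha_Ts^2.
\]
Letting $s\to0$ gives $\alpha_T^2\ge\alpha_T$, which proves the claim.

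Applying (\ref{eq:valid}) to the functions $x_i$ shows that the sets $T$ with
$\alpha_T>0$ cover $N$. Now let $f$ be subadditive on $N$. If $y$ is a point of
differentiability with $y_T>f(T)$ for all $T\in\pcal$, then
\[
\Lambda(y)=\alpha\cdot y\ \ge\sum_{T:\,\alpha_T>0}f(T)\ \ge\ f(N).
\]
Let such points $y$ tend to $(f(T))_{T\in\pcal}$, and take a subsequential limit
of the optimal functions. After scaling it down if necessary, we obtain
$p_N\in\ccal(N)$ with $p_N\le f$ and $p_N(N)=f(N)$.

The same argument applies to the restriction of $f$ to any nonempty
$X\subseteq N$, the case $|X|=1$ being trivial. It gives $p_X\in\ccal(X)$ with
$p_X\le f$ on $2^X$ and $p_X(X)=f(X)$. By monotonicity,
$f(S)=\max_Xp_X(S\cap X)$ for all $S\subseteq N$. So $f\in\ccal(N)$, by
Lemma~\ref{lem:square}.
\end{proof}

\subsection{The role of cycles}

We first construct the weight function for the counterexample. Fix $q\ge3$. Let
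$V$ be the disjoint union of $N$ and $U$, where $|N|=q$ and $|U|=3$, and put
$\eps=1/(q+1)$. For nonempty $X\subseteq V$ with $|X\cap N|=s$ and
$|X\cap U|=r$, define
\[
w(X)=\max\{s,q-1\}+
\begin{cases}
\eps&\text{if }(s,r)\in\{(q-1,2),\,(q-1,3),\,(q,3)\},\\
0&\text{otherwise.}
\end{cases}
\]
This function is monotone, and is at least $q-1$ on nonempty sets.

\begin{lemma}\label{lem:w}
The function $w$ is $q$-partitioning.
\end{lemma}

\begin{proof}
Let a nonempty set $X$ be partitioned into at most $q$ nonempty blocks. We must
share $w(X)$ among the blocks so that no union of blocks receives more than its
value. A nonempty union that receives at most $q-1$ needs no further check.

If $|X\cap N|\le q-1$, then $w(X)\le q$. Share it equally. A proper union
receives at most $(1-1/q)\,q=q-1$.

If $N\subseteq X\ne V$, then $w(X)=q$. Give each block $B$ the amount
$|B\cap N|$. This works because $w(Y)\ge|Y\cap N|$ for all $Y$.

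It remains to treat $X=V$, where $w(X)=q+\eps$. There are two cases.
\begin{itemize}
\item[-] \emph{There are $q$ blocks, each with one element of $N$.} Give $1$ to
every block, and a further $\eps$ to one block with the most elements of $U$. A
proper union that receives more than $q-1$ contains this block and omits exactly
one other. The omitted block has at most one element of $U$. So the union has
value $q-1+\eps$, which is what it receives.
\item[-] \emph{At most $q-1$ blocks meet $N$.} At most three blocks miss $N$.
Give $\eps$ to each of them, and share the rest equally among the blocks that
meet $N$. Each of the latter receives at least $(q-2\eps)/(q-1)=1+\eps$. A union
that omits one of them receives at most $q-1$. Any other proper union contains
$N$ and receives at most $q$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
\emph{Acyclic networks.} Let $S^1,\dots,S^q$ be disjoint. For $I\subseteq[q]$ we
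write $S^I=\bigcup_{i\in I}S^i$, and similarly for other families. Scan the nodes
in the acyclic order, building disjoint sets $X^1,\dots,X^q$. A node of $S^i$ is
put in $X^i$. For any other node $v$, take weights $a_1,\dots,a_q$ that support
$I\mapsto f_v(X^I)$ at $[q]$, for the current sets. Put $v$ in $X^i$ with
probability $a_i$, and in none of the sets with the remaining probability.

For a fixed $I$, these choices can be made using the thresholds, in such a way
that $v$ enters $X^I$ exactly when $\theta_v\le\sum_{i\in I}a_i$. This sum is at
most $f_v(X^I)$, with equality if $I=[q]$. By induction along the order, $X^I$ is
then contained in the final set of the process started at $S^I$, with equality if
$I=[q]$. At the end of the scan, let $c_1,\dots,c_q$ support $I\mapsto w(X^I)$ at
$[q]$. Their law does not depend on $I$, and
\[
\sum_{i\in I}\E\,c_i\le\E\,w(X^I)\le\sigma_w(S^I),
\]
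with equality throughout if $I=[q]$. So $\sigma_w$ is $q$-partitioning.

\emph{The counterexample.} Take $V=N\cup U$ and $w$ as in Lemma~\ref{lem:w}, and
put $\delta=1/(2q-2)\le1/4$. The nodes of $N$ have activation function $0$. Each
$u\in U$ has the XOS activation function
\[
f_u(X)=\max\Big\{\delta\,|X\cap N|,\ \ \tfrac12\,|X\cap(U\sm\{u\})|\Big\}.
\]
Start at $S\subseteq N$ with $p=\delta|S|\ge1/2$. At time $1$, the nodes of $U$
become active independently with probability $p$. A single active node of $U$
does not raise the activation function of the others, while two active nodes
activate the third. So the final set contains all of $U$ with probability
$m(p)=3p^2-2p^3$, and otherwise contains at most one node of $U$.

For $|S|=q-1$ we have $p=1/2$, and for $S=N$ we have $p=1/2+\delta$. Hence
\[
\sigma_w(N\sm\{i\})=q-1+\frac\eps2,\qquad
\sigma_w(N)=q+\eps\Big(\frac12+\frac32\delta-2\delta^3\Big).
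\]
Since $q-1=1/(2\delta)$, this gives
\[
\sum_{i\in N}\sigma_w(N\sm\{i\})-(q-1)\,\sigma_w(N)
=-\eps\Big(\frac14-\delta^2\Big)<0 .
\]
If $\sigma_w$ were $q$-partitioning, it would be supported at $N$ by some weights
$a_i$. The sum on the left would then be at least
$\sum_i(\sigma_w(N)-a_i)=(q-1)\sigma_w(N)$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

{\bf Recovering submodularity.}
Let $\fcal$ and $w$ be submodular, and fix $C\subseteq V$. Condition on the final
set $X$ of the process started at $C$. The thresholds outside $X$ are then
independent and uniform in $(f_v(X),1)$. So adding a set $A$ starts a new
diffusion on $V\sm X$, with activation functions and weight
\[
\frac{f_v(X\cup\,\cdot\,)-f_v(X)}{1-f_v(X)}\qquad\text{and}\qquad
w(X\cup\,\cdot\,)-w(X).
\]
These are submodular, hence XOS and subadditive. Either of
Theorem~\ref{thm:main}(a) and~(b) now shows that
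$A\mapsto\sigma_w(C\cup A)-\sigma_w(C)$ is subadditive. As $C$ is arbitrary,
$\sigma_w$ is submodular.

\medskip\noindent
{\bf Other threshold distributions.}
As observed in~\cite{MR10}, giving $\theta_v$ the distribution function $\Phi_v$
amounts to replacing $f_v$ by $\Phi_v\circ f_v$. Assume that $\Phi_v(0)=0$. This
replacement preserves subadditivity if $\Phi_v$ is subadditive, and it preserves
XOS if $\Phi_v(s)/s$ is nonincreasing. Theorem~\ref{thm:main} therefore applies
to the linear threshold model with such distributions, even when they are not
concave.

\medskip\noindent
{\bf Open problems.}
Our classification is not a list of all preserved classes, and two ranges remain
open. At termination, we have ruled out the $q$-partitioning classes, but not
every class strictly between XOS and subadditive. We also do not know whether any
class strictly between submodular and XOS is preserved, in either sense. Finally,
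parts (a) and (b) of Theorem~\ref{thm:main} are structural statements, and we
claim no approximation guarantee for influence maximization in those classes.

\end{document}
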